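\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title{More Generic Measures than Handles: On the Orbit Statistics of Translation Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider straight-line flows without saddle connections on translation surfaces of genus $g$ with $s$ zeros. A measure is \textit{generic} if some orbit equidistributes with respect to it. Katok and Veech bounded the number of ergodic measures by $g$, and Masur bounded the number of generic measures by $g+s-1$. We show that the first bound does not extend to generic measures: whenever $3\le s\le g/2$, there is a flow with at least $g+s-4$ of them. We also lower the second bound to $g+s-2$ for all $s\ge2$, so that the maximum is determined to within $2$ in that range. As a result, a flow in genus $g$ can have about $3g/2$ generic measures, and a minimal exchange of $d$ intervals about $3d/5$. In genus two, by contrast, every generic measure is ergodic. The examples are described by a distributed averaging algorithm on a tree, whose nested polytopes converge to the simplex of invariant measures.
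\end{abstract}

\section{Introduction}

The subject of this paper is the number of different statistics that the orbits of a minimal translation flow, or of a minimal interval exchange, can display. A probability measure is called \textit{generic} if at least one orbit equidistributes with respect to it. By Birkhoff's theorem, every ergodic measure is generic. The converse can fail, because an exceptional orbit may divide its time among several ergodic components in fixed proportions.

For ergodic measures, the count has been known since the 1970s. Katok \cite{Katok} and Veech \cite{Veech} proved that there are at most $g$ of them in genus $g$, hence at most $\lfloor d/2\rfloor$ for an exchange of $d$ intervals, and Sataev \cite{Sataev} showed that $g$ is attained. Damron and Fickenscher \cite{DF} later extended this bound to a class of subshifts. Generic measures have been harder to count. Chaika and Masur \cite{CM} constructed a minimal exchange of six intervals with a non-ergodic generic measure, and asked for a bound on the number of generic measures. Cyr and Kra \cite{CK}, extending work of Boshernitzan \cite{Bosh}, obtained the bound $d-2$ and left the optimal bound open for $d\ge5$. Masur \cite{Masur} then proved the bound $g+s-1$ for a surface with $s$ zeros, which is the best that we know of. It equals $g$ when $s=1$, but can be as large as $3g-3$. We know of no earlier example with more than $g$ generic measures.

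These works leave two questions. Does the Katok--Veech bound hold for generic measures? Is Masur's bound attained when $s\ge2$? We answer both in the negative, and show that Masur's bound is nevertheless correct up to an additive constant when $s\le g/2$.

We describe our examples, and count their ergodic measures, in terms of the geometric treatment of opinion dynamics by Bolouki, Malham\'e, Siami, and Motee \cite{BMSM}. Under any time-varying averaging algorithm, the convex hulls of the rows of the transition matrix are nested and converge to a simplex. A coalition with one member per vertex of that simplex controls the network. Yet there can be more consensus clusters than vertices \cite[Remark 3]{BMSM}. In our setting, the agents are closed curves on a surface, opinions are letter frequencies, and the vertices are the ergodic measures. The genus limits the number of vertices. We design the averaging so that many further clusters exist, each followed by a single orbit. Nested cones of measures are classical for interval exchanges \cite{Keane77,Veech}. The surfaces and twists that we use are those of Thurston \cite{Thurston} and Penner \cite{Penner}, and rapidly growing twists are a known source of non-unique ergodicity \cite{Gabai}. The new ingredient is a schedule under which three orbits with different statistics share two handles.

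Section \ref{notions} fixes the terminology. Section \ref{geometry} associates a flow with an averaging algorithm on a tree. Section \ref{lower} constructs the examples, and Section \ref{upper} proves the upper bound. The two are combined in Section \ref{consequences}, and Section \ref{conclusion} states what remains open.

\section{Notions and Terminology}
\label{notions}

\subsection{Flows and Exchanges}

A straight-line flow on a translation surface is \textit{connection-free} if no orbit runs from a zero to a zero. An \textit{exchange of $d$ intervals} is a bijection $T$ of a half-open interval $I$ that acts by a translation on each member of a partition $(I_a)_{a\in\A}$ into $d$ half-open intervals. It is \textit{minimal} if all its orbits are dense. We use the following standard facts \cite{Keane75,Veech,Yoccoz}.

\begin{enumerate}[(a)]
\item A minimal exchange is the first return map of a translation flow to a transversal segment $I$. Let $\theta_a$ be the loop that follows the flow from $I_a$ back to $I$ and then closes up along $I$. The intersection numbers $\theta_a\cdot\theta_b$ define an alternating form $\Omega$ on $\R^{\A}$. Its rank is $2g$, where $g$ is called the \textit{genus} of $T$.
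\item The return map of a connection-free flow to a finite union of transversal segments is a minimal exchange. If the surface has genus $g$ and $s$ zeros, one can choose a single segment so that this exchange has $2g+s-1$ intervals and genus $g$.
\item For a minimal exchange, invariant probability measures have no atoms, and every weak limit of the empirical measures along an orbit is invariant.
\end{enumerate}

\begin{definition}
A probability measure $\mu$ is \textit{generic} if there is a forward orbit along which the time average of every continuous function converges to its $\mu$-integral. We write $G(g,s)$ for the largest number of generic measures of a connection-free flow on a surface of genus $g$ with exactly $s$ zeros.
\end{definition}

Return times are bounded and piecewise continuous, and there are no atoms. Hence the generic measures of a connection-free flow correspond one-to-one to those of each return map in (b), and the correspondence preserves ergodicity.

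\subsection{Words and Frequencies}

The \textit{itinerary} of an orbit is the sequence of the labels of the intervals that it visits. For a finite word $u$, let $|u|$ be its length, $[u]$ its vector of letter counts, and $\fr(u)=[u]/|u|$. A \textit{factor} is a contiguous subword. All norms are $\ell_1$ norms. The \textit{frequency vector} of a measure $\mu$ is $(\mu(I_a))_{a\in\A}$. The next lemma goes back to \cite{Katok,Veech}.

\begin{lemma}
\label{determined}
An invariant probability measure of a minimal exchange is determined by its frequency vector. Consequently, an orbit equidistributes with respect to some measure if and only if its letter frequencies converge.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu'$ have the same frequency vector, and put $F(y)=(\mu-\mu')\{y'\in I: y'<y\}$. Every $I_a$ and every $T(I_a)$ has zero mass for $\mu-\mu'$, so $F\circ T=F$. Since $F$ is continuous and $T$ is minimal, $F$ is constant, hence zero. The second statement follows from (c).
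\end{proof}

\section{A Geometric Interpretation of Averaging on a Tree}
\label{geometry}

\subsection{The Surface of a Tree}

Fix a tree with $d\ge3$ vertices and, at each vertex, a cyclic order of its neighbors. Call the two classes of its bipartition \textit{horizontal} and \textit{vertical}. Given positive weights $w(\gamma)$ on the vertices, take one rectangle for each edge $\{\gamma,\delta\}$. If $\gamma$ is the horizontal endpoint, the rectangle has height $w(\gamma)$ and width $w(\delta)$. Glue its right side to the left side of the next rectangle in the cyclic order at $\gamma$. Glue its top side to the bottom side of the next rectangle in the cyclic order at $\delta$. The result is a translation surface $X(w)$ in which every vertex of the tree is a horizontal or vertical cylinder.

\begin{lemma}
\label{genus}
Suppose that no two leaves have a common neighbor. Then the genus $g$ of $X(w)$ is the rank of the horizontal-by-vertical adjacency matrix of the tree, and $X(w)$ has exactly $d+1-2g$ zeros.
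\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of corners of the rectangles, after gluing. There are $d-1$ rectangles and $2(d-1)$ sides, so Euler's formula gives $|\Sigma|=d+1-2g$. The complement of $\Sigma$ retracts onto the union of the $d$ core curves of the cylinders. This is a connected graph with $d-1$ vertices and $2(d-1)$ edges, so its first Betti number is $d$. The cores are edge-disjoint cycles, hence a basis of its homology, and they span $H_1(X(w);\R)$. The rank of their intersection matrix is therefore $2g$. It is also twice the rank of the adjacency matrix.

A point of $\Sigma$ of angle $2\pi$ would be surrounded by rectangles $\{\gamma_i,\delta_l\}$, $i,l\in\{1,2\}$, where $\delta_2$ follows $\delta_1$ at each $\gamma_i$ and $\gamma_2$ follows $\gamma_1$ at each $\delta_l$. A tree has no $4$-cycle, so by symmetry we may assume $\delta_1=\delta_2$. Then $\gamma_1$ and $\gamma_2$ are leaves with a common neighbor, so they are equal. Thus $\delta_1$ is also a leaf and $d=2$, a contradiction.
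\end{proof}

We consider the flow on $X(w)$ in the direction $(1,1)$, and its return map $T$ to the union of all sides. For adjacent $\gamma$ and $\delta$, the \textit{letter} $(\gamma,\delta)$ denotes the side through which an orbit leaves the rectangle $\{\gamma,\delta\}$ along the cylinder $\gamma$. This is the right side if $\gamma$ is horizontal, and the top side otherwise. In each rectangle, $T$ maps the two entry sides onto the two exit sides preserving order. The masses of the sides therefore determine those of the exchanged intervals, and Lemma \ref{determined} applies with the sides as letters.

\subsection{Twists}

To each letter $(\gamma,\delta)$ we attach a \textit{branch word} $B(\gamma,\delta)$, which initially is that letter. If $\delta=\delta_1,\ldots,\delta_l$ are the neighbors of $\gamma$ in cyclic order, the word
\begin{equation}
L(\gamma,\delta)=B(\gamma,\delta_1)\cdots B(\gamma,\delta_l)
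\end{equation}
is a \textit{lap} of $\gamma$. All laps of $\gamma$ are cyclic rotations of each other, and we write $L(\gamma)$ when the rotation does not matter.

\begin{definition}
A \textit{twist} of $\gamma$ with exponent $N\ge2$ is the replacement
\begin{equation}
\label{twist}
B(\delta,\gamma)\ \longleftarrow\ L(\gamma,\delta)^N\,B(\delta,\gamma)\qquad\text{for every neighbor $\delta$ of $\gamma$.}
\end{equation}
The inserted word $L(\gamma,\delta)^N$ is called a \textit{spiral} of $\gamma$.
\end{definition}

A twist of $\gamma$ changes the laps of the neighbors of $\gamma$ and no others. For the rest of this section, fix an infinite sequence of twists $(\gamma_n,N_n)_{n\ge1}$ in which every vertex occurs infinitely often. A subscript $n$ refers to the words after $n$ twists.

\begin{lemma}
\label{realize}
There are positive weights $w_0,w_1,\ldots$ such that:
\begin{enumerate}[(i)]
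\item the return map $T_n$ of $X(w_n)$ is the first return map of $T=T_0$ to a part of the sides of $X(w_0)$;
\item $B_n(\gamma,\delta)$ is the $T$-itinerary of every orbit that arrives at the side $(\gamma,\delta)$ of $X(w_n)$, read from just after its previous visit to the domain of $T_n$;
\item the flow on $X(w_0)$ is connection-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_n$ be the linear map that adds $N_n\sum_{\delta\sim\gamma_n}w(\delta)$ to $w(\gamma_n)$ and fixes the other coordinates. The closed cones $Q_1\cdots Q_n\R^d_{\ge0}$ are nested, so they share a vector $w_0\ne0$. The vectors defined by $w_{n-1}=Q_nw_n$ are non-negative, non-zero, and non-increasing in $n$. If some coordinate vanished, the neighboring coordinates would vanish from the next twist of that vertex on. Eventually all coordinates would vanish, which is impossible. Hence every $w_n$ is positive.

Say that $\gamma=\gamma_n$ is horizontal; the other case is symmetric. Then $X(w_n)$ is obtained from $X(w_{n-1})$ by removing, from the top of the cylinder $\gamma$, a strip whose height is $N_n$ times its circumference. An orbit that enters this strip in the rectangle $\{\gamma,\delta\}$ goes around exactly $N_n$ times. It then leaves at the same horizontal position, through the side $(\delta,\gamma)$. This is (\ref{twist}), and (i) and (ii) follow by induction.

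A saddle connection of $X(w_{n-1})$ gives one of $X(w_n)$. If it meets the interior of the cylinder $\gamma_n$, it crosses the whole cylinder, and the number of its passages through rectangles strictly decreases. Otherwise it is unchanged. So from some $n$ on it is unchanged and avoids the interior of every twisted cylinder. But it meets the interior of some cylinder, and that cylinder is twisted later. This proves (iii).
\end{proof}

\begin{lemma}
\label{orbit}
Let $\xi$ be an infinite word all of whose prefixes are factors of branch words. If its letter frequencies converge to $\nu$, then $T$ has a generic measure with frequency vector $\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{realize}, every prefix of $\xi$ is the itinerary of an orbit segment. A subsequence of the starting points converges monotonically within one side, so $\xi$ is the itinerary of a one-sided limit of orbits. Since there is no saddle connection, this limit passes through a zero at most once. A tail of $\xi$ is therefore the itinerary of a genuine forward orbit, and Lemma \ref{determined} applies.
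\end{proof}

\subsection{Nested Polytopes}

Call $x(\gamma)=\fr(L(\gamma))$ the \textit{opinion} of $\gamma$. A twist of $\gamma$ updates each neighbor $\delta$ by
\begin{equation}
\label{average}
x(\delta)\ \longleftarrow\ \frac{|L(\delta)|\,x(\delta)+N|L(\gamma)|\,x(\gamma)}{|L(\delta)|+N|L(\gamma)|}.
\end{equation}
This is a distributed averaging algorithm. As in \cite[Section III]{BMSM}, the convex hulls $P_n$ of the opinions after $n$ twists form a nested sequence of polytopes.

\begin{lemma}
\label{polytope}
The frequency vector of every $T$-invariant probability measure $\mu$ lies in $\bigcap_nP_n$.
\end{lemma}

\begin{proof}
Let $m(\gamma,\delta)$ be the $\mu$-mass of the side $(\gamma,\delta)$ of $X(w_n)$. By Lemma \ref{realize}, the frequency vector is $\sum m(\gamma,\delta)[B_n(\gamma,\delta)]$. In the rectangle $\{\gamma,\delta\}$, consider the mass entering along $\gamma$ minus the mass leaving along $\gamma$. By invariance this quantity is antisymmetric in $\gamma$ and $\delta$, and its sum over the neighbors $\delta$ of $\gamma$ telescopes to zero. It is thus a circulation on a tree, so it vanishes. Hence $m(\gamma,\delta)$ does not depend on $\delta$, and the frequency vector is a non-negative combination of the vectors $[L_n(\gamma)]$.
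\end{proof}

\section{A Lower Bound on the Number of Generic Measures}
\label{lower}

\subsection{The Tree and the Schedule}

Fix integers $r\ge1$ and $k\ge r+2$. Consider the tree with the following edges:
\begin{equation}
\begin{array}{ll}
hp_j,\quad p_ja_j,\quad p_jb_j,\quad b_jq_j & (1\le j\le r),\\
q_ic_i & (1\le i\le k),\\
fq_i & (r<i\le k),\\
he,\quad ef,\quad he',\quad e'f'. &
\end{array}
\end{equation}
The cyclic order at $p_j$ is $(h,b_j,a_j)$, and the other cyclic orders are arbitrary. There are $d=3r+2k+5$ vertices, of which $p_j$, $q_i$, $e$, and $e'$ are vertical. The rows $a_j$, $c_i$, $f'$, and $f$ of the adjacency matrix form a triangular square matrix with unit diagonal. The leaves $a_j$, $c_i$, and $f'$ have distinct neighbors. Lemma \ref{genus} therefore gives
\begin{equation}
\label{gs}
g=k+r+2,\qquad s=r+2.
\end{equation}

Choose distinct numbers $t_1,\ldots,t_r\in[1/3,2/3]$. We perform \textit{rounds} $1,2,\ldots,r,1,2,\ldots,r,\ldots$ forever. Round $j$ twists the following vertices, in the order listed.

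\begin{enumerate}[Step 1:]
\item $c_i,q_i$ for each $i\ge r+3$ in turn; then $c_{r+1}$, $c_{r+2}$, $\{q_{r+1},q_{r+2}\}$, $f$.
\item $a_j$, $b_j$, $p_j$, $e$.
\item $h$, $e$.
\item $a_j$, $p_j$, $h$, $e'$.
\item $f$, $e$, $h$.
\item $c_j$, $\{p_j,q_j\}$.
\item $f'$, $e'$, $h$.
\end{enumerate}

Each entry is one \textit{move}. An entry in braces is a \textit{pair move}, which twists two non-adjacent vertices. The pair in Step 1 has weights $(t_j,1-t_j)$, and the pair in Step 6 has weights $(1/2,1/2)$. A single twist has weight $1$.

Number the moves $n=1,2,\ldots$, and let $M_n$ be the total length of all branch words just before move $n$. Put
\begin{equation}
\epsilon_n=2^{-n-3},\qquad S_n=M_n/\epsilon_n.
\end{equation}
For a twist of weight $t$ in move $n$, take the least exponent for which the spiral has length at least $tS_n$. Every new spiral then has length at least $S_n/3>5M_n$. Each vertex is twisted infinitely often, so Lemma \ref{realize} provides a connection-free flow. Below, $o(1)$ refers to the limit in which the number of the move tends to infinity.

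\begin{lemma}
\label{opinions}
The opinion of each $c_i$ converges to a limit $\nu_i$, and $\nu_1,\ldots,\nu_k$ are linearly independent. Put
\begin{equation}
\alpha_j=t_j\nu_{r+1}+(1-t_j)\nu_{r+2},\qquad \beta_j=\tfrac12(\alpha_j+\nu_j).
\end{equation}
Up to $o(1)$, the opinion of a vertex when it is twisted in round $j$ is:
\begin{enumerate}[(i)]
\item $\nu_i$ for $c_i$ and $q_i$;
\item $\alpha_j$ for $f$ in Step 1, for $a_j$ and $e$ in Step 2, throughout Steps 3 and 5, and for $p_j$ in Step 6;
\item $\beta_j$ for $b_j$ and $p_j$ in Step 2, and throughout Steps 4 and 7.
\end{enumerate}
Moreover, $\bigcap_nP_n$ is the simplex $\Delta$ with vertices $\nu_1,\ldots,\nu_k$.
\end{lemma}

\begin{proof}
By (\ref{average}), a single twist in move $n$ brings the opinion of each neighbor within $2\epsilon_n$ of that of the twisted vertex. A pair move gives the common neighbor the weighted mean of the two opinions, and any other neighbor the opinion of the twisted vertex adjacent to it, up to $O(\epsilon_n)$.

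The opinion of the leaf $c_i$ changes only when $q_i$ is twisted. At that time the most recently twisted neighbor of $q_i$ is $c_i$, say in move $n$, so the change is at most $2\epsilon_n$. These changes have sum at most $1/4$, and $\nu_i$ exists. Initially $x(c_i)$ is concentrated on the letter $(c_i,q_i)$, so $\nu_i$ gives that letter mass at least $7/8$. Independence follows from diagonal dominance. This also proves (i).

For (ii) and (iii), follow the most recently twisted neighbor. In Step 1, the pair move gives $f$ the opinion $\alpha_j$. This opinion is then passed along
\[
f\to e\to h\to e\to f\to e\to h\to p_j\to a_j
\]
by the twist of $f$ in Step 1, the twist of $e$ in Step 2, and Steps 3, 5, and 6. Step 6 also gives $b_j$ the opinion $\beta_j$. The vertices $a_j$ and $b_j$ keep their opinions until Step 2 of the next round $j$. There $\beta_j$ is passed along
\[
b_j\to p_j\to a_j\to p_j\to h\to e'\to f'\to e'\to h
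\]
by Steps 2, 4, and 7. In both chains, no neighbor of a vertex is twisted between the move in which it receives the opinion and the move in which it passes it on. The chains have bounded length, so the errors tend to zero.

Finally, every vertex has a neighbor twisted in any $r$ consecutive rounds. Hence all opinions approach $\Delta$, and $\bigcap_nP_n\subset\Delta$. Each $\nu_i$ is a limit of opinions, which gives the reverse inclusion.
\end{proof}

\subsection{Threads}

It remains to find orbits that follow these opinions at all times. We build their itineraries from finite words, called \textit{threads}, which are extended as the moves go by. A thread \textit{sits at} $\gamma$ if it is a factor of a power of a lap of $\gamma$. Each thread will be a factor of a single lap at the time of its latest extension, so its length just before move $n$ is at most $M_n$.

Suppose that a thread sits at $\gamma$ when $\gamma$ is twisted, and let $\delta$ be a neighbor of $\gamma$. The thread occurs in the new spiral of $B(\delta,\gamma)$, beginning within the first lap of that spiral. Extend it to the end of the spiral. We say that it \textit{slides} to $\delta$. It now sits at $\delta$, and does so until a neighbor of $\delta$ is twisted.

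There is one thread for each of the $k+2r$ \textit{targets} $\nu_i$, $\alpha_j$, and $\beta_j$. Between rounds:
\begin{itemize}
\item the $\nu_i$-thread sits at $c_i$;
\item the $\alpha_j$-thread sits at $a_j$;
\item the $\beta_j$-thread is a suffix of $B(p_j,h)$.
\end{itemize}
Initially these threads are the letters $(c_i,q_i)$, $(a_j,p_j)$, and $(p_j,h)$. Round $j$ acts on them as follows.

\textit{The $\nu_i$-threads.} The $\nu_i$-thread slides along $c_i\to q_i\to c_i$, in Step 1 if $i>r$ and in Step 6 if $i=j$.

\textit{The $\beta_j$-thread.} By the choice of cyclic order,
\begin{equation}
\label{order}
L(p_j,h)=B(p_j,h)\,B(p_j,b_j)\,B(p_j,a_j).
\end{equation}
In Step 2, the twist of $b_j$ puts a spiral at the beginning of $B(p_j,b_j)$. Append this spiral to the thread, which then sits at $p_j$. The thread slides to $a_j$ in Step 2, along $a_j\to p_j\to h\to e'\to f'$ in Step 4, and along $f'\to e'\to h\to p_j$ in Step 7. After the last slide, append the remainder of $B(p_j,h)$. The thread is again a suffix of this word.

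\textit{The $\alpha_j$-thread.} At the first move of Step 2, the thread slides to $p_j$, and we append the remainder of $B(p_j,a_j)$. By (\ref{order}), the thread is now a suffix of $L(p_j,h)$, and this remains true after the twist of $b_j$. The twist of $p_j$ therefore makes it a suffix of the new spiral in $B(h,p_j)$. After the twist of $e$, continue reading the lap $L(h,p_j)$ from the end of that spiral. One reads a word $y$, made of branch words of $h$ as they were before Step 2, and then the new spiral of $e$. Append both. The thread now sits at $h$. It slides along $h\to e\to f$ in Step 3, along $f\to e\to h\to p_j$ in Step 5, and to $a_j$ in Step 6.

These slides follow the chains in the proof of Lemma \ref{opinions}. As noted there, the lap at which a thread sits does not change before its next slide.

The remaining threads are undisturbed. For $i\le r$ with $i\ne j$, round $j$ twists neither $p_i$ nor $q_i$, so the laps of $a_i$, $b_i$, and $c_i$ do not change. Twists of $h$ only add prefixes to $B(p_i,h)$. The three properties thus hold again after the round.

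\begin{lemma}
\label{threads}
Each thread converges to an infinite word whose prefixes are factors of branch words and whose letter frequencies converge to its target.
\end{lemma}

\begin{proof}
After each slide the thread is a factor of a branch word, and it slides infinitely often. This gives the first claim.

Let $\nu$ be the target and put $D(z)=\|[z]-|z|\nu\|$. Then $D$ is subadditive under concatenation, and $D(z)\le2|z|$. Count everything appended to the thread in one move as one extension. An extension in move $n$ appends at least $S_n/3-2M_n\ge M_n$ letters, so it at least doubles the length. We claim that, when the thread $u$ is extended, every prefix $z$ of the appended word satisfies
\begin{equation}
\label{faithful}
D(z)\le o(1)\,(|u|+|z|).
\end{equation}
There are two kinds of extension.

\textit{Slides.} Suppose that $u$ slides away from $\gamma$. Let $n$ be the move in which it arrived at $\gamma$, through a spiral of a neighbor $\gamma'$. Up to rotation, $L(\gamma)$ consists of this spiral and at most $M_n$ other letters. Each lap in the spiral has length at most $M_n$ and, by Lemma \ref{opinions}, frequency vector $\nu+o(1)$. Also,
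\[
|L(\gamma)|\ge S_n/3,\qquad |u|\ge S_n/3-M_n.
\]
A factor $z$ of a power of $L(\gamma)$ consists of whole laps of that spiral and at most $M_n(|z|/|L(\gamma)|+4)$ other letters. Therefore
\[
D(z)\le o(1)|z|+6\epsilon_n|z|+8M_n,
\]
which gives (\ref{faithful}). Two of the slides are followed by the remainder of a branch word. If such a slide occurs in move $n'$, the remainder has at most $M_{n'}$ letters and comes after at least $S_{n'}-2M_{n'}$ appended letters. It does not affect (\ref{faithful}).

\textit{The spirals of $b_j$ and $e$ in Step 2.} Let $n$ be the move of the previous extension. For the $\beta_j$-thread, this is the last move of the previous round $j$. For the $\alpha_j$-thread, it is the first move of Step 2. In both cases $|u|\ge S_n-M_n$. The lap of $b_j$, respectively of $e$, has not changed since before move $n$, so its length is at most $M_n$. Its frequency vector is $\nu+o(1)$ by Lemma \ref{opinions}. Moreover, $|y|\le M_n$. Hence $z$ consists of whole laps and at most $2M_n$ other letters, and (\ref{faithful}) holds again.

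Let $u_1,u_2,\ldots$ be the successive values of the thread, and let $\eta_l\to0$ be the factor in (\ref{faithful}) for the extension of $u_l$. Every prefix $u_lz$ of $u_{l+1}$ satisfies
\[
D(u_lz)\le D(u_1)+\sum_{i<l}\eta_i|u_{i+1}|+\eta_l|u_lz|.
\]
Since the lengths at least double, the right-hand side is $o(|u_lz|)$.
\end{proof}

\begin{theorem}
\label{main}
Let $r\ge1$ and $k\ge r+2$. There is a connection-free flow, on a surface of genus $k+r+2$ with exactly $r+2$ zeros, that has exactly $k$ ergodic measures and at least $2r$ non-ergodic generic measures.
\end{theorem}

\begin{proof}
The genus and the number of zeros are given by (\ref{gs}). By Lemmas \ref{orbit} and \ref{threads}, every target is the frequency vector of a generic measure. The targets are distinct, because the $\nu_i$ are independent and the $t_j$ are distinct. By Lemmas \ref{determined}, \ref{polytope}, and \ref{opinions}, the frequency vector is an affine bijection from the invariant probability measures onto $\Delta$. The ergodic measures thus correspond to the $k$ vertices of $\Delta$, and the points $\alpha_j$ and $\beta_j$ are not vertices.
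\end{proof}

\begin{remark}
The core of $b_j$ is homologous to the sum of the cores of $a_j$ and $c_j$. While other rounds are running, these three cylinders hold three threads but use only two handles. The extra room needed to renew them, namely $h,e,f,e',f'$, is shared by all $j$.
\end{remark}

\section{An Upper Bound on the Number of Generic Measures}
\label{upper}

In this section, $T$ is any minimal exchange of $d$ intervals, of genus $g$. A word $u$ is \textit{admissible} if the set $I_u$ of points whose itinerary begins with $u$ is non-empty. Each such set is an interval, and there are at most $dn$ admissible words of length $n\ge1$. The \textit{Rauzy graph} $\mathcal R_n$ has these words as vertices. Each admissible word of length $n+1$ is an edge from its prefix to its suffix.

We locate generic measures on cycles of $\mathcal R_n$, in the spirit of \cite{Bosh,CK,DF}. For a directed closed path $C$, let $[C]\in\R^{\A}$ count the first letters of its edges. This extends linearly to real circulations on $\mathcal R_n$. The forest property used in the next proof is known; see \cite{Berthe}.

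\begin{lemma}
\label{rauzy}
The map $C\mapsto[C]$ is injective on the space of circulations of $\mathcal R_n$. If two closed paths $C$ and $C'$ have no common vertex, then $\Omega([C],[C'])=0$.
\end{lemma}

\begin{proof}
A circulation $\varphi$ on $\mathcal R_{n+1}$ projects to the circulation
\[
v\mapsto\sum_b\varphi(vb)=\sum_a\varphi(av)
\]
on $\mathcal R_n$. The map $C\mapsto[C]$ is the composition of these projections down to $\mathcal R_0$, so it suffices to show that each is injective. Suppose that $\varphi$ projects to zero, and fix a word $u$ of length $n$. The matrix $(\varphi(aub))_{a,b}$ has zero row and column sums. It is supported on the pairs for which $T(I_{au})$ meets $I_{ub}$. These pairs are the edges of the intersection graph of two partitions of $I_u$ into intervals, which is a forest. A weighting of the edges of a forest with zero sum at every vertex is zero. Hence $\varphi=0$.

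For the second claim, replace each edge $v$ of $C$ by an orbit segment of the flow from $I_v$ to its first return to $I$. Join consecutive segments within the intervals $I_u$, where $u$ runs over the vertices of $C$. The resulting closed curve has homology class $\sum_a[C]_a\theta_a$. Paths without a common vertex give disjoint curves.
\end{proof}

The first assertion of the following theorem is Masur's bound \cite{Masur}, which we recover on the way to the second.

\begin{theorem}
\label{bound}
$T$ has at most $d-g$ generic measures. If $d>2g$, it has at most $d-g-1$.
\end{theorem}

\begin{proof}
Take $m$ distinct generic measures. Their frequency vectors $\nu_1,\ldots,\nu_m$ are distinct by Lemma \ref{determined}. Choose $\eta>0$ such that their mutual distances exceed $4\eta$. Let $U_i(n)$ be the set of vertices $u$ of $\mathcal R_n$ with $\|\fr(u)-\nu_i\|\le2\eta$. These sets are pairwise disjoint.

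Consider an orbit that equidistributes for the $i$th measure. The letter counts of its first $t$ symbols are $t\nu_i+o(n)$, uniformly in $t\le(d+1)n$. For large $n$, its first $dn+1$ factors of length $n$ therefore have frequency vectors within $\eta$ of $\nu_i$. Two of these factors coincide. So there is $n_0\ge2/\eta$ such that, for all $n\ge n_0$ and all $i$, the graph $\mathcal R_n$ has a simple cycle $C_i(n)$ all of whose vertices are within $\eta$ of $\nu_i$.

Let $V_i(n)$ be the span of the vectors $[C]$, over the closed paths $C$ in $U_i(n)$. By Lemma \ref{rauzy}, these $m$ subspaces form a direct sum. Moreover, any choice of one closed path in each $U_i(n)$ spans an $m$-dimensional subspace on which $\Omega$ vanishes. Since $\Omega$ has rank $2g$, this gives $m\le d-g$.

Suppose now that $m=d-g$ and $d>2g$, and fix $\rho\ne0$ in the kernel of $\Omega$. Each of the subspaces just described is maximal isotropic, so it contains $\rho$. Write
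\[
\rho=\sum_i\rho_i(n),\qquad \rho_i(n)\in V_i(n).
\]
This decomposition is unique. Hence $\rho_i(n)$ is a multiple of $[C]$ for \textit{every} closed path $C$ in $U_i(n)$.

Deleting the last letter of each vertex of $C_i(n+1)$ changes its frequency vector by at most $2/n\le\eta$. It thus projects $C_i(n+1)$ to a closed path in $U_i(n)$ with the same count vector. It follows that $\rho_i(n+1)\in V_i(n)$ for all $i$, and by uniqueness $\rho_i(n+1)=\rho_i(n)$.

Fix $i$ with $\rho_i(n_0)\ne0$. For every $n\ge n_0$, all closed paths in $U_i(n)$ have proportional count vectors. By Lemma \ref{rauzy}, $C_i(n)$ is then the only simple cycle in $U_i(n)$. The projection of $C_i(n+1)$ must run around $C_i(n)$, so the two cycles spell the same periodic sequence. Consequently, there is a non-empty word $u$ all of whose powers are admissible. On $I_u$, the map $T^{|u|}$ is a translation, and it can be iterated arbitrarily often within a bounded interval. It is therefore the identity, which contradicts minimality.
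\end{proof}

\section{The Maximal Number of Generic Measures}
\label{consequences}

\begin{corollary}
\label{range}
$G(g,s)\le g+s-2$ whenever $s\ge2$. If $3\le s\le g/2$, then
\begin{equation}
g+s-4\ \le\ G(g,s)\ \le\ g+s-2.
\end{equation}
\end{corollary}

\begin{proof}
For the upper bound, apply Theorem \ref{bound} with $d=2g+s-1$. For the lower bound, apply Theorem \ref{main} with $r=s-2$ and $k=g-s$.
\end{proof}

\begin{corollary}
The Katok--Veech bound fails for generic measures. In every genus $g\ge10$, there is a connection-free flow with at least $\lfloor3g/2\rfloor-4>g$ generic measures. For every $s\ge8$, there is a minimal exchange of $d=5s-1$ intervals with at least $(3d-17)/5>d/2$ generic measures.
\end{corollary}

\begin{proof}
In Corollary \ref{range}, take $s=\lfloor g/2\rfloor$ for the first statement and $g=2s$ for the second.
\end{proof}

\begin{corollary}
Every generic measure of a minimal exchange of at most five intervals is ergodic. The same holds for every connection-free flow in genus two.
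\end{corollary}

\begin{proof}
A non-ergodic generic measure forces at least two ergodic measures, hence at least three generic measures. It also forces $g\ge2$, by the Katok--Veech bound. For $d\le5$, this leaves $g=2$ and $d\in\{4,5\}$, where Theorem \ref{bound} allows only two generic measures. A surface of genus two has at most two zeros, so its flow reduces to these cases.
\end{proof}

In particular, the example of Chaika and Masur \cite{CM} uses the smallest possible number of intervals.

\section{Conclusion}
\label{conclusion}

We studied how many generic measures a translation flow can have. The letter frequencies of a family of closed curves were treated as opinions under an averaging algorithm. The limiting simplex of that algorithm gave the ergodic measures, and a suitable schedule produced $2r$ further generic measures at the cost of $r+2$ handles. The genus therefore does not bound the number of generic measures. A separate argument showed that the bound $g+s-1$ is never attained when $s\ge2$.

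We have not determined $G(g,s)$ exactly. For $3\le s\le g/2$, it is one of three consecutive integers. For $s>g/2$, our construction gives no matching lower bound. Over all surfaces of genus $g\ge6$, the largest number of generic measures lies between $\lfloor3g/2\rfloor-4$ and $3g-4$, and its exact rate of growth remains open.

\end{document}
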